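# Planarity has a three-round distributed interactive proof of constant size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a three-round distributed interactive proof for planarity in which every node exchanges O(1) bits with the prover. The best previous three-round protocol used O(log log n + log Δ) bits, where Δ is the maximum degree. Constant proof size previously required O(log\* n) rounds, together with a given embedding or a bound on the degree. Our result settles both open problems of Gil and Parter (SODA 2026). It holds for embeddability in every fixed surface, and for planarity its dependence on the soundness error is optimal.

## 1. Introduction

### Model

Distributed interactive proofs were introduced by Kol, Oshman and Saxena [KOS]. We use the version of Gil and Parter [GP1, GP2]. The network is a connected simple graph G with n vertices. A three-round protocol runs as follows.

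1. A prover, who knows G, gives each vertex a label.
2. Each vertex draws random bits and shows them to the prover.
3. The prover gives each vertex a second label.

Each vertex then accepts or rejects. It sees only its own random bits, its own labels, and the multiset of its neighbours' label pairs. Our protocols need no identifiers, port numbers, shared randomness or knowledge of n.

A protocol has *perfect completeness* if, on every yes-instance, some prover always makes all vertices accept. It has *soundness error* ε if, on every no-instance, every prover makes all vertices accept with probability at most ε. Its *proof size* is the length of the longest message.

In *embedded planarity*, each vertex is also given a cyclic order of its incident edges. The question is whether these orders describe a planar embedding.

### Previous results

| Source | Rounds | Proof size for planarity |
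|---|---|---|
| Naor, Parter, Yogev [NPY] | 3 | O(log n) |
| Feuilloley et al. [F+1] | 1 | O(log n) |
| Gil, Parter [GP1] | 5 | O(log log n + log Δ) |
| Gil, Parter [GP2] | 3 | O(log log n + log Δ) |
| Gil, Parter [GP2] | O(r), for r ≤ log\* n | O(log⁽ʳ⁾ n + (log Δ)/r) |
| **This paper** | **3** | **O(1)** |

For embedded planarity, the bounds of [GP1, GP2] hold without the terms in Δ. One-round protocols need Ω(log n) bits, even with a randomized verifier [F+1, GP1]. For other surfaces, the best bound I know of is O(log n) [F+2, EL].

When the degree is unrestricted, all these planarity protocols use order log n bits per vertex in total. Gil and Parter pose two problems.

- Can the dependence on Δ be removed? This is Open Question 1 of [GP1] and "the most intriguing open problem" of [GP2].
- For embedded planarity, can a total of about log\* n bits be achieved in a constant number of rounds [GP2]?

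### New results

Both answers are yes, with O(1) bits.

**Theorem 1.** For every closed surface Σ, orientable or not, there is a constant c with the following property. For every integer ℓ ≥ 1, embeddability in Σ has a three-round protocol with perfect completeness, soundness error 2^(−ℓ), and proof size at most cℓ. In particular, planarity has a three-round protocol of constant proof size.

**Theorem 2.** The same bounds hold for embedded planarity.

**Theorem 3.** Let n = 4k+1 with k ≥ 2. Suppose a protocol for planarity of n-vertex graphs, with any number of rounds, has perfect completeness and gives each vertex b bits in total. Then its soundness error is at least 4^(−b) − 1/k.

So the cost of planarity with perfect completeness and soundness error ε is Θ(log(1/ε)) bits, for 1/n ≤ ε ≤ 1/4.

### Approach

We start from the idea of Esperet and Lévêque [EL]: encode a rotation system locally, then obtain its genus from a spanning tree and Euler's formula. Their scheme spends log n bits on counters and identifiers, and log Δ bits on the rotation system.

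We remove the first cost by applying Euler's formula relative to the tree. A one-face embedding of a spanning tree plus x further edges has Euler genus exactly x. Having one face is an acyclicity condition, which a few random bits can test.

We remove the second cost by encoding the rotation system only on a skeleton of bounded degree. The remaining edges are shown to be non-crossing chords of its single face, and no vertex learns their order. Graphs such as K₂,ₙ have no such skeleton. We handle them by a decomposition along cuts of size at most two.

Several ingredients have earlier sources. Testing acyclicity and uniqueness of a root with random bits is from [NPY]. Viewing non-tree edges as chords of a tour of the tree is from [F+1]. Constant-size edge labels and the observation on longest chords in Section 7 are from [GP1]. Routing auxiliary edges with low congestion is in the spirit of [BP, CKM].

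## 2. Standard facts

Fix Σ and let g be its Euler genus. Write eg(G) for the least Euler genus of a surface in which G embeds. Graphs are simple, while multigraphs may have loops and parallel edges.

**F1 (Euler's formula).** A cellular embedding with n vertices, m edges and f faces lies in a surface of Euler genus 2 − n + m − f. An n-vertex graph embeddable in Σ has at most 3(n+g) edges, and at most 2(n+g) if it is bipartite. Hence it and all its minors are d-degenerate, where **d = 6g+6**.

**F2 (embedding schemes [MT, §§3.3–3.4]).** In a connected multigraph, cyclic orders of the half-edges at the vertices, together with signs on the edges, determine a cellular embedding. Every cellular embedding arises this way, and the signs can be taken positive on any prescribed spanning tree. The surface is then orientable if and only if all signs are positive.

Also, a connected graph that embeds in Σ and is not a tree has a cellular embedding in a surface of Euler genus at most g with the same orientability as Σ.

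**F3 (Archdeacon [A], Miller [M]; see [JW, Lemma 2]).** If two graphs G₁ and G₂ share at most two vertices, then eg(G₁ ∪ G₂) ≥ eg(G₁) + eg(G₂).

**F4 (Win [W]).** Let D ≥ 3 and let G be connected. If G − S has at most (D−2)|S| + 2 components for every vertex set S, then G has a spanning tree of maximum degree at most D.

**F5 (gluing).** Suppose H₁ embeds in Σ, H₂ is planar, and H₁ ∩ H₂ is one vertex, or one edge with its two ends. Then H₁ ∪ H₂ embeds in Σ. Indeed, draw H₂ with the shared vertex or edge on its outer face, and place the drawing in a small disc beside that vertex or edge.

## 3. Pointer schemes

We first reduce Theorem 1 to a statement with no randomness.

A *labelling* of a multigraph gives each vertex and each half-edge a symbol from a fixed finite alphabet. A vertex sees its own label and, for each incident edge, the labels of the near and far halves. A *local condition* is a predicate on this view. We copy each vertex label onto the incident half-edges and check the copies, so a vertex also sees its neighbours' labels.

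In a *pointer scheme*, the labels describe the following objects, in addition to any other data.

- Each vertex holds a bounded number of numbered *tokens*.
- Each token is a *sink* or *points* to exactly one token. The target is at the same vertex or across a specified incident edge.
- Some pairs of tokens are declared *tests*, written t ∼ t′. The two tokens are at one vertex or at the two ends of an edge.

Pointers and tests across an edge are recorded on that edge, so a finite alphabet suffices. A labelling is **valid** if:

1. the local conditions of the scheme hold;
2. the pointers contain no directed cycle;
3. the two tokens of every test lead to the same sink.

An *extension* of G is a multigraph obtained by adding edges to G. It is *thin* if each added edge xy can be assigned an x–y path in G, called its *thread*, so that the threads are pairwise edge-disjoint and have pairwise disjoint sets of interior vertices.

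**Lemma 4.** Theorem 1 holds if there is a pointer scheme such that:

- (i) every connected graph embeddable in Σ has a thin extension with a valid labelling;
- (ii) every connected multigraph with a valid labelling embeds in Σ.

**Proof.** *Step 1: testing validity on a multigraph H, using half-edge labels.* The prover first sends a labelling, and its local conditions are checked. Each vertex draws an independent uniform r(t) ∈ 𝔽₂^ℓ for each of its tokens t. The prover replies with values sum(t), name(t) ∈ 𝔽₂^ℓ. The vertices check that:

- if t points to t′, then sum(t) = sum(t′) + r(t) and name(t) = name(t′);
- if t is a sink, then name(t) = r(t);
- if t ∼ t′, then name(t) = name(t′).

For a valid labelling, the prover satisfies these equations by working outward from the sinks.

Now suppose the labelling satisfies the local conditions but is invalid. If it has a pointer cycle, fix one. Acceptance forces the values r(t) on that cycle to sum to zero. Otherwise, fix a test whose tokens lead to distinct sinks s and s′. Acceptance forces r(s) = r(s′). Either event is specified before the bits are drawn and has probability 2^(−ℓ).

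*Step 2: simulating H on G.* In the first round the prover marks the edges of the threads. It marks each half of such an edge as *end* or *relay*. Each vertex checks that it has zero or two relay halves.

Joining the two relay halves at each vertex splits the marked edges into closed trails and trails with two end halves. Each trail of the second kind defines an added edge. So any first message that passes the check fixes an extension H of G, and the prover can specify any thin extension.

In both prover rounds, each half of a marked edge carries an additional string. A vertex with relay halves h and h′ checks that the string on h equals the string on the half opposite h′, and vice versa. The two ends of a trail therefore see the same two strings, and they use these as the half-edge labels of the added edge.

*Step 3: removing half-edge labels.* On a yes-instance, G is d-degenerate. Its edges therefore split into d forests, and hence into 2d star forests. Regard isolated vertices as stars, and fix a centre in each star.

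For each i ≤ 2d, contract the stars of the i-th star forest and properly colour the resulting minor of G with d+1 colours. Give each vertex the colour of its star and a bit saying whether it is the centre.

Say that an edge has *index i* if its ends have the same i-th colour and exactly one of them is a centre. The other end *owns* the edge. For the labels just described, the edges of index i are exactly those of the i-th star forest. Each vertex checks that every incident edge has exactly one index, and that it owns at most one edge of each index.

In both prover rounds, the two half-edge labels of an edge of index i are stored in the i-th field of its owner. Whenever the checks pass, both ends decode the same labels, whatever G is.

All messages have O(ℓ) bits, with a constant depending only on Σ and the scheme. Completeness follows from (i). If G does not embed in Σ, then no extension of G does. By (ii) the labelling is then invalid, and Step 1 gives soundness. ∎

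**Spanning trees.** We use the following scheme twice. Each vertex either declares itself a root or selects a parent edge. A token root(v) is a sink if v is a root, and otherwise points to the root token of v's parent. We test root(u) ∼ root(v) across every edge uv. In a connected multigraph, this labelling is valid exactly when the parent edges form a rooted spanning tree.

## 4. Embedded planarity

This case shows how randomness replaces the counters in Euler's formula.

**Proof of Theorem 2.** The prover specifies a spanning tree T, which is tested as above, and edge owners as in Step 3. The owner of each edge e draws a uniform x(e) ∈ 𝔽₂^ℓ.

The prover then gives each half-edge h a value y(h) ∈ 𝔽₂^ℓ. Let αh be the half opposite h, and let σ be the given rotation, so that the faces are the orbits of σα. The vertices check that

- y(σαh) = y(h) for every half-edge h;
- y(h) + y(αh) = x(e) for every edge e = {h, αh} outside T.

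The first check is made at the vertex of αh, and it says that y is a function on faces. The second is made by the owner of e.

If the embedding is planar, the edges outside T form a spanning tree of the dual graph. A suitable y then exists for every x.

Suppose the embedding is not planar. If the tree labelling is invalid, it passes with probability at most 2^(−ℓ). Otherwise there are exactly m − n + 1 edges outside T, while Euler's formula gives f ≤ m − n. Each y answers only one challenge on those edges. So at most 2^(ℓ(m−n)) of the 2^(ℓ(m−n+1)) challenges can be answered. ∎

## 5. A decomposition with bounded-degree trees

Set **D = (8g+10)(g+3) + 2**.

**Lemma 5.** Every connected graph G embeddable in Σ has a simple thin extension H and a vertex partition V₀, …, V_k with the following properties. Let Aᵢ be the set of H-neighbours of Vᵢ in V₀ ∪ … ∪ Vᵢ₋₁.

- (a) Each H[Vᵢ] has a spanning tree of maximum degree at most D.
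- (b) H[V₀] embeds in Σ.
- (c) For i ≥ 1, the set Aᵢ is one vertex or two vertices adjacent in H, and H[Vᵢ ∪ Aᵢ] is planar.

**Proof.** We reduce a graph J, starting with J = G. For a vertex set C of J, let N(C) be its set of neighbours outside C. Call a nonempty set C a *flap* if:

- J[C] is connected and 1 ≤ |N(C)| ≤ 2;
- J[C ∪ N(C)] is planar after N(C) is made a clique.

There are two kinds of move.

1. Delete a flap whose neighbourhood is a clique.
2. Delete two distinct flaps C and C′ with the same neighbourhood {x,y}, where x and y are non-adjacent, and add the edge xy.

In move 2, the flaps are distinct components of J − {x,y}, so they are disjoint and non-adjacent. Both moves keep J a connected, nonempty, simple minor of G.

While a move exists, perform one that **deletes the fewest vertices**. Let V₀ be the final vertex set, and let V₁, …, V_k be the deleted flaps in reverse order. Let H be G together with all added edges. An edge is only ever added between non-adjacent surviving vertices. Hence H is simple, and (b) and (c) hold.

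*H is thin.* For each edge xy of J we maintain a *spare* x–y path in G, initially the edge itself. The invariant is that all spare paths and all threads built so far are pairwise edge-disjoint, and that their interiors are pairwise disjoint and avoid V(J).

In move 2, take one x–y path of J through C and one through C′. Replace each of their edges by its spare path. The invariant shows that this gives two paths in G. The first becomes the thread of xy, and the second becomes its spare path. After either kind of move, discard the spare paths of the deleted edges. This preserves the invariant.

*Proof of (a).* Let C be a deleted flap, and let J be the graph just before its deletion. Alternatively, let C = V₀ and let J be the final graph, so that N(C) is empty.

Take a nonempty S ⊆ C. Put S′ = S ∪ N(C) and s = |S′| ≤ |S| + 2. We count the components of J[C] − S. Each has a nonempty neighbourhood contained in S′.

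Fix A ⊆ S′ with |A| ≤ 2. At most one of these components with neighbourhood A is a flap. Otherwise some move would delete fewer than |C| vertices, contradicting our choice of move or the finality of J.

Suppose K and K′ are two components with neighbourhood A that are not flaps. Then J[A ∪ K ∪ K′] is non-planar, because contracting K′ into a vertex of A makes A a clique. By F3, g+1 disjoint pairs of this kind would force eg(J) > g. So at most 2g+1 components with neighbourhood A are not flaps, and at most 2g+2 components have neighbourhood A in total.

At most s singletons occur as neighbourhoods. At most 3(s+g) pairs occur, since those pairs are the edges of a simple minor of J on S′.

Let t be the number of components with at least three neighbours. Contracting them gives a bipartite minor with s+t vertices and at least 3t edges. By F1, 3t ≤ 2(s+t+g), so t ≤ 2(s+g).

The total number of components is therefore at most

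(2g+2)·4(s+g) + 2(s+g) = (8g+10)(s+g) ≤ (D−2)|S|.

Since J[C] = H[C] is connected, F4 gives (a). ∎

## 6. The pointer scheme and its soundness

We describe the scheme in six groups of conditions. After each group we record what it implies for a valid labelling of a connected multigraph H. All alphabet sizes and token counts depend only on g.

### A. Tree and parts

The labels give a proper (d+1)-colouring, which excludes loops. They also give a rooted spanning tree T, as in Section 3. Each edge of T is marked *inner* or *link*. Links are directed from child to parent.

The *parts* are the vertex sets of the components of T minus the links. Each part has one *top* vertex, which is the root or the tail of a link. A token part(v) follows inner parent edges and is a sink at the top.

One bit identifies the *root part*. It is constant along inner edges, and it is set at a top vertex exactly when that vertex is the root.

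Each edge outside T is marked as one of the following:

- an *extra edge*, with both ends in the root part;
- a *chord* xy, with the test part(x) ∼ part(y);
- a *leg*, which is directed, has its tail outside the root part, and has a *type* in {1,2,3}.

Inner edges, extra edges and chords *belong* to the part containing their ends. Links and legs belong to the part containing their tail.

### B. Poles

Each vertex v holds a sink self(v) and d+3 *out tokens*. Each out token points to self(v), or to self(w) across an edge vw belonging to the part of v. The latter condition is local: the edge must not be a link or leg directed into v.

Each vertex v outside the root part holds tokens U(v) and W(v), which follow inner parent edges. At a top vertex t with parent u, the token U(t) points to self(u), and W(t) points to an out token of u.

Thus, in a non-root part P, all U tokens lead to one sink self(u_P), and all W tokens lead to one sink self(w_P). We call u_P and w_P the *poles* of P.

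For a leg from x to y, we test U(x) ∼ self(y) if its type is 1 or 3. We test W(x) ∼ self(y) if its type is 2.

**Consequence B.** Every link or leg belonging to P ends at a pole of P. The poles are equal, or they are joined by an edge belonging to the parent part of P. By induction on depth, both poles lie in proper ancestor parts of P.

### C. The skeleton and its face

The *skeleton* of a part consists of its vertices, its inner and extra edges, and one dangling half-edge at its top vertex, called the *stub*. Every vertex has at least one skeleton half-edge, and we require that it have at most D+g+1.

The labels number the skeleton half-edges at each vertex, which gives a cyclic order. They also give each extra edge a sign. Inner edges are positive.

A *corner* is the gap between a skeleton half-edge and the next one at the same vertex. A skeleton edge with halves h and h′ has two *sides*, each joining two corners.

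- If the edge is positive, one side joins the corner after h to the corner before h′. The other joins the corner before h to the corner after h′.
- If it is negative, one side joins the two corners after h and h′. The other joins the two corners before them.

Let B_P be the multigraph of corners and sides of a part P. Adding an edge between the corners before and after the stub makes B_P 2-regular. The resulting cycles are the faces of the embedded skeleton, with the stub viewed as a pendant edge. This is the usual face-tracing rule for F2.

The labels direct the sides so that every corner has in-degree and out-degree at most one. Each corner has a token that points along its outgoing side, if it has one, and is a sink otherwise.

**Consequence C.** A cycle in B_P would be a pointer cycle, so B_P has none. Hence the skeleton has exactly one face, and B_P is a directed path p₁, …, p_N. This path lists the corners along the face, starting and ending at the stub.

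### D. Euler's formula

Each extra edge is charged to one of its ends. Each vertex stores the number of extra edges charged within its T-subtree, which must be at most g. It also stores a bit saying whether any of them is negative. It checks both values against its own edges and its children's values.

Let x be the total. If Σ is orientable, the root checks that no extra edge is negative. Otherwise it checks that some extra edge is negative or that x < g.

**Consequence D.** The skeleton of the root part P has one face. It therefore lies in a surface Σ′ of Euler genus

2 − |P| + (|P| − 1 + x) − 1 = x.

By F2 and the root's check, Σ is obtained from Σ′ by adding zero or more handles or crosscaps. So everything embeddable in Σ′ embeds in Σ.

### E. Chords

Each end of a chord is assigned to a corner at that vertex. An *arc* is a side or a chord. The aim is to give every chord a chain of arcs joining its two corners, with no arc used twice.

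Each arc is marked *free* or *covered*. One corner of a covered arc is its *entry*, and the other is its *exit*. At most three arcs may have the same entry.

Each covered arc a is marked *first* or *later*. It has a *predecessor* π(a), which is an arc with an end at the entry of a. We require the following.

- If a is first, then π(a) is a chord. Every chord is the predecessor of exactly one first arc.
- If a is later, then π(a) is covered and its exit is the entry of a. Every arc is the predecessor of at most one later arc, called its *successor*.

These data have bounded size and are locally checkable. Each edge carries at most two arcs, and at most 3(D+g+1) arcs have their entry at any one vertex. Number these arcs at each vertex. Write each number on the half-edge carrying that arc and on the half-edge carrying its predecessor, indicating the side where relevant.

Each corner p has a sink here(p). Each covered arc a has two tokens, held at the vertex of its entry.

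- back(a) points to back(π(a)) if π(a) is covered. Otherwise it is a sink.
- fwd(a) points to the fwd token of a's successor if there is one. Otherwise it points to here(exit of a).

Each of these pointers stays at one vertex or crosses one edge.

Finally, let e be a chord with corners p and q, and suppose the first arc a with π(a) = e has entry p. We test fwd(a) ∼ here(q) across e.

**Consequence E.** Within a part, no two chords have strictly alternating ends along p₁, …, p_N. Moreover, no end of a free arc lies strictly between the ends of a chord.

*Proof.* The back tokens show that π has no cycle. Define the *chain* of a chord e as the first arc with predecessor e, followed by its iterated successors. By the test on e, this chain is a walk between the two corners of e. Following π backwards shows that every covered arc lies in exactly one chain.

Make e the parent of each arc in its chain. The parent of an arc is reached by iterating π, so this defines a forest. Its roots are the free arcs, and its leaves are the sides.

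Let I(a) be the set of leaves below a, with I(a) = {a} when a is a side. For a chord a, the set I(a) is the disjoint union of the sets of its children, and those children form a walk between the ends of a. By induction, the corners of odd degree in I(a) are exactly the two ends of a. Since B_P is a path, I(a) is the subpath between those ends.

Any two sets I(a) are nested or disjoint, which proves the first claim.

Suppose an end p of a free arc a lies strictly between the ends of a chord e. Then I(e) contains both sides at p, while I(a) contains exactly one. The two sets meet and a is a root, so I(e) ⊆ I(a). This is a contradiction. ∎

### F. Legs

The tail of each leg is assigned to a corner at that vertex. This corner must be an end of a free arc, unless it has no incident side.

Each corner p stores integers 1 ≤ lo(p) ≤ hi(p) ≤ 3. Every leg at p must have its type in this range. For each side directed from p to q, we require hi(p) ≤ lo(q).

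**Consequence F.** No leg starts strictly between the ends of a chord. If two legs start at pᵢ and pⱼ with i < j, the type of the first is at most the type of the second.

### Soundness

**Lemma 6.** A connected multigraph H with a valid labelling embeds in Σ.

**Proof.** The face of the root part's skeleton is a disc in Σ′. By Consequence E, the chords of that part can be drawn in this disc without crossings. Here and below, edges with the same two corners are drawn side by side. By Consequence D, the root part with all its edges embeds in Σ.

Now let P be another part. Its skeleton is a tree. Extend the stub to a new vertex u, and attach a new pendant vertex w to u. This plane tree has one face. Its corners occur in the cyclic order

u′, p₁, …, p_N, u″, w,  (∗)

where u′ and u″ are the two corners at u.

View the face as a convex polygon, and draw the chords of P as segments. Draw the legs of types 1, 2 and 3 as segments to u′, w and u″ respectively.

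By Consequence E, no two chords cross. A leg crosses a chord only if it starts strictly between the chord's ends. Legs at pᵢ and pⱼ with i < j cross only if the first has the larger type. Consequence F excludes both cases, so the drawing is planar.

Identify u with u_P and w with w_P, first contracting uw if the poles are equal. We obtain a planar multigraph. It consists of all edges belonging to P and, if the poles are distinct, an edge between them.

Add the parts in order of depth. By Consequence B, each step glues a planar multigraph along a vertex or edge that is already present. By F5, the result embeds in Σ. Every edge belongs to some part, so the result is H. ∎

## 7. Completeness

**Lemma 7.** The graph H from Lemma 5 has a valid labelling.

**Proof.** By F5, H embeds in Σ. So it has a proper (d+1)-colouring and an auxiliary orientation with out-degree at most d. The parts will be the sets Vᵢ. The inner edges will be those of spanning trees Tᵢ given by Lemma 5(a).

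*Poles.* For i ≥ 1, name the vertices of Aᵢ as uᵢ and wᵢ by the following rules.

- If |Aᵢ| = 1, take uᵢ = wᵢ.
- If the two vertices lie in one part, let uᵢ be the tail of their edge in the auxiliary orientation.
- If they lie in different parts, let uᵢ be the one in the part Vⱼ of larger index. Then wᵢ ∈ Aⱼ.

Choose any edge from Vᵢ to uᵢ as the link of Vᵢ. All other edges from Vᵢ to Aᵢ are legs. The links and the trees Tᵢ form a spanning tree, which we root in V₀.

If uᵢ ≠ wᵢ, the edge uᵢwᵢ belongs to the part of uᵢ. For a fixed vertex u, the parts with uᵢ = u have at most d+3 different second poles: u itself, at most d vertices in its own part, and at most two in earlier parts. So the out tokens suffice.

*The root part.* If H[V₀] is a tree, take any plane embedding. There are no chords or extra edges. Group D holds because a non-orientable Σ has g ≥ 1.

Otherwise, use F2 to embed H[V₀] cellularly in a surface Σ′ of Euler genus at most g with the same orientability as Σ. Take the signs positive on T₀. The complement of T₀ in Σ′ is connected, so the dual graph has a spanning tree that crosses no edge of T₀. Declare the edges it crosses to be chords. Declare the remaining edges outside T₀ to be extra.

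By Euler's formula, the number of extra edges equals the Euler genus of Σ′. Deleting the chords merges all faces into one disc. Thus the skeleton is cellularly embedded in Σ′ with one face, and the chords lie in that face without crossings. Draw the stub as a short segment at the root, avoiding all edges. The degree bound and group D hold.

*The other parts.* Take a plane embedding of H[Vᵢ ∪ Aᵢ]. If |Aᵢ| = 1, add a pendant vertex at uᵢ to play the role of w in the drawing. The tree Tᵢ, the link, and the edge from uᵢ to w form a spanning tree of this plane graph. Its face has the corner order (∗).

All remaining edges lie in this face without crossings. Those with both ends in Vᵢ are declared chords. Each leg gets type 1, 2 or 3 according to whether it ends at u′, w or u″.

In every part, take the cyclic orders and corner assignments from the drawing. Direct the sides from p₁ to p_N. Groups A–D now hold.

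*Chains.* Within a part, identify each arc with the interval of indices between its corners. Distinct arcs give distinct intervals, because H is simple and B_P is a path. Any two intervals are nested or have disjoint interiors.

Declare the maximal intervals free and all others covered. For a chord [a,b], the maximal arcs properly contained in it form a path from p_a to p_b. This will be its chain. Every covered arc lies in exactly one chain.

The chord [a,b] is the longest chord with left end a, or the longest with right end b. Otherwise there would be chords [a′,b] and [a,b′] with a′ < a < b < b′, and these cross. Start the chain at an end where [a,b] is longest. This determines all entries, exits and predecessors.

A corner is the entry of at most two first arcs: one for the longest chord on each side of it. It is the entry of at most one later arc, since that arc must be in the chain of the smallest chord having the corner strictly inside. So the bound of three holds.

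Applying π moves either backwards within a chain or up to the strictly larger parent chord. Hence the back pointers are acyclic. The fwd pointers run along each chain to its far end, so they are acyclic and pass the tests. Group E holds.

*Legs.* The drawing has no crossings, so no leg starts strictly inside a chord interval. Its corner is therefore an end of a maximal interval, unless N = 1. For the same reason, the leg types are non-decreasing along p₁, …, p_N.

Let hi(pⱼ) be the largest type of a leg at p₁, …, pⱼ, or 1 if there is none. Set lo(p₁) = 1 and lo(pⱼ) = hi(pⱼ₋₁) for j > 1. Group F holds. ∎

**Proof of Theorem 1.** Lemmas 5 and 7 give condition (i) of Lemma 4. Lemma 6 gives condition (ii). ∎

## 8. The dependence on the error is optimal

We use the standard edge-crossing argument, as in [BFP].

**Proof of Theorem 3.** Let G have a vertex z and vertices xᵢ, yᵢ, aᵢ, bᵢ for 1 ≤ i ≤ k. Join xᵢ and yᵢ to each of aᵢ, bᵢ and z, and add the edge aᵢbᵢ. Every block is a proper subgraph of K₅, so G is planar.

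For i ≠ j, form Gᵢⱼ by replacing aᵢbᵢ and aⱼbⱼ with aᵢbⱼ and aⱼbᵢ. Contracting {xⱼ, yⱼ, aⱼ, bⱼ} produces a K₃,₃ with {aᵢ, bᵢ, z} as one side. So Gᵢⱼ is connected and non-planar.

Run the honest prover on G. In any execution, the labels received by the pair (aᵢ, bᵢ) take one of 4^b values. By Cauchy–Schwarz, at least k²/4^b − k ordered pairs i ≠ j receive equal values. Averaging over the random bits, some fixed pair i ≠ j does so with probability at least 4^(−b) − 1/k.

On Gᵢⱼ, let the prover answer exactly as the honest prover would on G. Whenever the values for i and j agree, every vertex has the same view as in G, and so it accepts. ∎

**What remains open.** One round requires Ω(log n) bits, and three rounds require only O(1). This paper does not determine the proof size of two-round protocols, in which the vertices speak first.
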